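\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fb}{F_{\rm be}}
\newcommand{\nb}{n_{\rm be}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\one}{{\bf 1}}

\title{\Large Convergence to Bose-Einstein condensation:\\ fast relaxation and the role of a seed}
\author{Claude}
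\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider isotropic solutions of the spatially homogeneous Boltzmann equation for Bose-Einstein particles below the critical temperature, with a bounded cross section that may vanish like $|{\bf v-v}_*|^{2\eta}$. For $0\le\eta<1$, every initial datum admits a solution that converges strongly to equilibrium at a rate independent of the local structure of the datum. If $\eta\le1/3$, which includes hard spheres, the convergence is faster than any power of $t$. For a class of kernels with $\eta\ge1$ that includes the Yukawa model, the solution converges strongly if and only if the initial datum has an atom at zero energy, however small. For these kernels this answers a question of Cai and Lu. We also show that in the Yukawa model, and in the other models with $\eta>1$, the convergence can be arbitrarily slow.
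\end{abstract}

\section{Introduction}

This paper concerns the long time behaviour at low temperature of the equation of Nordheim \cite{No} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{eq}
\partial_tf({\bf v},t)=\int_{\R^3\times{\mathbb S}^2}B({\bf v-v}_*,\omega)\big(f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big)\,\dd\omega\,\dd{\bf v}_* .
\end{equation}
As usual $f_*,f',f_*'$ are the values of $f$ at ${\bf v}_*$, ${\bf v}'={\bf v}-(({\bf v-v}_*)\cdot\omega)\omega$ and ${\bf v}_*'={\bf v}+{\bf v}_*-{\bf v}'$. The kernel is
\[
B({\bf v-v}_*,\omega)=(4\pi)^{-2}|({\bf v-v}_*)\cdot\omega|\,\Phi(|{\bf v-v}'|,|{\bf v-v}_*'|),
\]
with a bounded, continuous, symmetric cross section $\Phi\ge0$. Hard spheres correspond to $\Phi\equiv1$. A second family of examples, taken from \cite{CL19,CL26}, is
\begin{equation}\label{model}
\Phi(r,\rho)=\big(\widehat\phi(r)+\widehat\phi(\rho)\big)^2,\qquad \widehat\phi(r)=\frac12\cdot\frac{r^\eta}{1+r^\eta},\qquad \eta>0 .
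\end{equation}
For $\eta=2$ the potential $\phi$ is a contact repulsion balanced by a Yukawa attraction.

Global isotropic measure-valued solutions, and their weak convergence to equilibrium, were obtained by Lu \cite{Lu04,Lu05}. For hard spheres, Bose-Einstein condensation (BEC) in finite time was proved in \cite{Lu13,EV14,EV15}. Cai and Lu \cite{CL19} proved strong convergence with an algebraic rate for all data when $\eta<1/4$. In \cite{CL26} they reached all $\eta<1$, for very cold data concentrated near zero energy. Luo and Liu \cite{LL} recently removed both restrictions on the data; their theorem gives strong convergence without a rate. For $\eta\ge1$, a condensate that is absent initially never appears \cite{Cai,CL26}. Cai and Lu ask in \cite[Remark 1.5(4)]{CL26} whether, in this regime, a seed of condensate present at $t=0$ converges to the equilibrium condensate. We study this question and the speed of convergence for $\eta<1$.

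In the energy variables $x=|{\bf v}|^2/2$, $y=|{\bf v}'|^2/2$, $z=|{\bf v}_*'|^2/2$, $x_*=(y+z-x)_+$, the measure $B\,\dd{\bf v}\dd{\bf v}_*\dd\omega$ becomes $4\pi\sqrt2\,W(x,y,z)\sqrt{xyz}\,\dd x\dd y\dd z$; see \cite{CL19}. If $xx_*yz>0$, then
\begin{equation}\label{W}
W(x,y,z)=\frac1{4\pi\sqrt{xyz}}\int_{|\sqrt x-\sqrt y|\vee|\sqrt{x_*}-\sqrt z|}^{(\sqrt x+\sqrt y)\wedge(\sqrt{x_*}+\sqrt z)}\dd s\int_0^{2\pi}\Phi(\sqrt2s,\sqrt2Y)\,\dd\theta,
\end{equation}
where $Y=|\sqrt{z-u}+e^{{\rm i}\theta}\sqrt{x-u}|$ and $u=(x-y+s^2)^2/(4s^2)\le x\wedge z$. The $s$-interval has length $2\min\{\sqrt x,\sqrt{x_*},\sqrt y,\sqrt z\}$, and $s,Y\le2\sqrt{\max\{x,y,z\}}$. On the boundary,
\begin{equation}\label{W0}
W(0,y,z)=\frac{\Phi(\sqrt{2y},\sqrt{2z})}{\sqrt{yz}},\qquad W(x,0,z)=W(x,z,0)=\frac{\Phi(\sqrt{2x},\sqrt{2(z-x)})}{\sqrt{xz}}
\end{equation}
for $y,z>0$ and for $0<x<z$ respectively, and $W=0$ in all other cases. The function $W$ is symmetric in $y,z$. Put
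\[
\Delta\vp=\vp(x)+\vp(x_*)-\vp(y)-\vp(z),\qquad \cK[\vp]=W\Delta\vp,\qquad \cJ[\vp]=\frac12\int_0^{y+z}\cK[\vp]\sqrt x\,\dd x .
\]

\noindent{\bf Notation.} ${\cal B}_1^+$ is the set of positive Borel measures $F$ on $\R_{\ge0}$ with finite mass $N(F)=\int\dd F$ and energy $E(F)=\int x\,\dd F$. We write $\|\mu\|_1=\int(1+x)\dd|\mu|$, $\dd^2F=\dd F(y)\dd F(z)$ and $\dd^3F=\dd F(x)\dd^2F$. A density $f$ is identified with the measure $f(x)\sqrt x\,\dd x$. The space $C_b^{1,1}$ consists of the bounded functions on $\R_{\ge0}$ with bounded Lipschitz derivative. Finally,
\[
\vp_\ep(x)=[(1-x/\ep)_+]^2,\qquad M_\ep(F)=\int\vp_\ep\,\dd F .
\]

\begin{definition}[\cite{CL19,CL26}]
A family $\{F_t\}_{t\ge0}\subset{\cal B}_1^+$ is a conservative measure-valued isotropic solution of \eqref{eq} (briefly, a solution) if its mass and energy are constant and, for every $\vp\in C_b^{1,1}$, the function $t\mapsto\int\vp\,\dd F_t$ is $C^1$ with
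\[
\frac{\dd}{\dd t}\int\vp\,\dd F_t=\int\cJ[\vp]\,\dd^2F_t+\int\cK[\vp]\,\dd^3F_t .
\]
\end{definition}

\noindent{\bf Temperature and Bose-Einstein Distribution.} For mass $N>0$ and energy $E>0$, the ratio of the kinetic temperature to the critical one is
\[
\overline T/\overline T_c=\frac{(2\pi)^{1/3}\zeta(3/2)^{5/3}}{3\zeta(5/2)}\,\frac{E}{N^{5/3}} .
\]
When it is less than $1$, the equilibrium with this mass and energy is
\[
\dd\Fb=\frac{\sqrt x\,\dd x}{e^{\beta_0x}-1}+\nb\,\dd\delta_0,\qquad \nb=\big(1-(\overline T/\overline T_c)^{3/5}\big)N>0,
\]
where $\beta_0>0$ is determined by $E$.

\medskip
\noindent{\bf Entropy.} If $f$ is the density of the absolutely continuous part of $F$, then
\[
S(F)=4\pi\sqrt2\int_0^\infty\big((1+f)\log(1+f)-f\log f\big)\sqrt x\,\dd x .
\]
By \cite[Lemma 3.2]{CL19}, $S(F)\ge\limsup S(f_k)$ whenever densities $f_k$ of bounded mass and energy converge weakly to $F$.

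Our first assumption is that of \cite{CL19,CL26,LL}. The second describes the strongly degenerate regime.

\begin{assumption}\label{A1}
$\Phi$ is non-decreasing in each variable, and $b_0\min\{1,(r^2+\rho^2)^\eta\}\le\Phi(r,\rho)\le1$ for some $0<b_0<1$ and $\eta\ge0$.
\end{assumption}

\begin{assumption}\label{A2}
$\Phi\in C^1(\R_{\ge0}^2)$, $\Phi(0,0)=0$, and $\nabla\Phi$ is bounded and uniformly H\"older continuous with some exponent $\alpha\in(0,1]$. There are $\sigma\in[1,3/2]$ and $b_1>0$ such that
\[
|\nabla\Phi(r,\rho)|\le b_1(r+\rho)^{2\sigma-1}\qquad\forall\,r,\rho\ge0 .
\]
If $\sigma<3/2$, we also require $\partial_\rho\Phi(r,\rho)\ge b_1^{-1}\rho^{2\sigma-1}$ for $r,\rho\le1$.
\end{assumption}

The model \eqref{model} satisfies Assumption \ref{A1} for every $\eta>0$. It satisfies Assumption \ref{A2} for every $\eta\ge1$, with $\sigma=\min\{\eta,3/2\}$.

\medskip
\noindent{\bf Main Result.}

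\begin{theorem}\label{main}
Let Assumption \ref{A1} hold, and let $F_0\in{\cal B}_1^+$ have mass $N>0$ and energy $E>0$ with $\overline T/\overline T_c<1$. Let $F_t$ be a solution with initial datum $F_0$ given by Proposition \ref{approx} below.

{\rm(I)} Let $0\le\eta<1$. Set $p_\eta=\infty$ if $\eta\le1/3$, and $p_\eta=4/(3\eta-1)$ otherwise. For every $0<p<p_\eta$ and all $t\ge0$,
\[
S(\Fb)-S(F_t)\le C(1+t)^{-p},\qquad |F_t(\{0\})-\nb|\le\|F_t-\Fb\|_1\le C(1+t)^{-\frac{1-\eta}{4-\eta}p},
\]
where $C$ depends only on $N,E,b_0,\eta,p$.

{\rm(II)} Let Assumption \ref{A2} also hold. Then
\[
\lim_{t\to\infty}\|F_t-\Fb\|_1=0\quad\Longleftrightarrow\quad F_0(\{0\})>0 .
\]
If $F_0(\{0\})>0$, then $\inf_{t\ge0}F_t(\{0\})>0$, $F_t(\{0\})\to\nb$, and $S(\Fb)-S(F_t)\le C(1+t)^{-2}$.

{\rm(III)} If in {\rm(II)} we have $\sigma>1$ and $F_0(\{0\})>0$, then for all large $t$
\[
\nb-F_t(\{0\})\ge c\,F_0\big((0,t^{-8/(\sigma-1)}]\big)-Ct^{-2/3}.
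\]
In {\rm(II)} and {\rm(III)} the constants $c,C>0$ may depend on the solution.
\end{theorem}

\begin{remark}
(1) The strong rate in \cite{CL19,CL26} is that of part (I) with $p<1/38$, and for $1/4\le\eta<1$ it requires a local condition on $F_0$. Here $p_\eta>2$ for all $\eta<1$, and there is no local condition. For hard spheres, a decay exponent below $1/152$ is replaced by an arbitrary one. We do not claim that $p_\eta$ is optimal.

(2) Part (II) answers the question of Cai and Lu affirmatively for all the models \eqref{model} with $\eta\ge1$. The new implication is ``$\Leftarrow$''; the other one is proved in \cite{Cai,CL26} under slightly different hypotheses. Part (III) explains why no strong rate appears in (II). Given $N$ and $E$, one can choose $F_0$ so that $F_0((0,r])$ tends to zero as slowly as one likes when $r\to0$.

(3) As in \cite{CL19,CL26}, the solutions are limits of a cutoff scheme, and we do not prove uniqueness. Assumption \ref{A1} excludes cross sections that decay at infinity.

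(4) There are two main ingredients. First, collisions with a particle of very small energy force $\sqrt{f/(1+f)}$ to nearly solve Cauchy's equation $u(a)u(b)=u(a+b)$. This gives a strong inequality between entropy and entropy dissipation. Related uses of the dissipation occur in \cite{AB} for coagulation-fragmentation and in \cite{De} for the classical Boltzmann equation. Second, we compare the growth rate of the atom with that of all the mass near zero. At each large time, either the entropy grows quickly or the atom gains on this mass, and this prevents the seed from dying out.
\end{remark}

Section 2 proves the entropy inequality. Section 3 contains the estimates near zero energy, and Section 4 proves Theorem \ref{main}.

\section{Entropy and Entropy Dissipation}

From now on Assumption \ref{A1} holds, and $N,E$ are fixed with $\overline T/\overline T_c<1$. All measures $F$ and densities $f$ have mass $N$ and energy $E$. Unless stated otherwise, $c,C>0$ depend only on $N,E,b_0,\eta$, and on $\Phi$ when Assumption \ref{A2} is in force. Put
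\[
H(F)=\frac{S(\Fb)-S(F)}{4\pi\sqrt2},\qquad g=\frac f{1+f}.
\]
For $K\in{\mathbb N}$ let $\Phi_K(r,\rho)=\min\{\Phi(r,\rho),(4\pi)^2Kr\rho\}$, and let $W_K$ be the associated kernel. The entropy dissipation is
\[
D_K(f)=\frac14\int_{x<y+z}W_K\sqrt{xyz}\;\Pi\,\big(g(x)g(x_*)-g(y)g(z)\big)\log\frac{g(x)g(x_*)}{g(y)g(z)}\,\dd x\dd y\dd z,
\]
where $\Pi$ is the product of the values of $1+f$ at $x,x_*,y,z$.

We use the following known construction. It is carried out in Sections 3 and 4 of \cite{CL19} (see in particular Proposition 4.2 there), on the basis of \cite{Lu00,Lu04}. It is extended to all $\eta\ge0$ in the proof of \cite[Theorem 2.2]{CL26}.

\begin{proposition}[Cai and Lu]\label{approx}
Given $F_0$, there are isotropic solutions $f^K\ge0$ of \eqref{eq} with cross section $\Phi_K$, of mass $N$ and energy $E$, such that:

{\rm(a)} $H(f^K(s))-H(f^K(t))=\int_s^tD_K(f^K(\tau))\,\dd\tau$ for $0\le s\le t$;

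{\rm(b)} for each $k\ge1$, $\int x^kf^K(x,t)\sqrt x\,\dd x\le C_k$ for all $K$ and all $t\ge1$;

{\rm(c)} $H(f^K(t))\le C(1+t)^{-\lambda_0}$ for all $K$ and $t\ge0$, with some $\lambda_0=\lambda_0(\eta)>0$;

{\rm(d)} along a subsequence, $f^K(t)$ converges weakly for every $t\ge0$ to $F_t$, where $F_t$ is a solution with initial datum $F_0$.
\end{proposition}

By Helly's theorem we may assume that $\cH(t)=\lim_KH(f^K(t))$ exists for all $t$. This function is non-increasing, and
\begin{equation}\label{Hbar}
H(F_t)\le\cH(t)\le C(1+t)^{-\lambda_0}.
\end{equation}

For $\beta>0$ let $f_\beta=(e^{\beta x}-1)^{-1}$, $g_\beta=e^{-\beta x}$ and
\begin{equation}\label{Psi}
\Psi_\beta(f)=\int_{f_\beta}^f\frac{f-\xi}{\xi(1+\xi)}\,\dd\xi=f\log\frac g{g_\beta}+\log\frac{1-g}{1-g_\beta}\ge0 .
\end{equation}
This is the Taylor remainder at $f_\beta$ of minus the entropy density, and the entropy density has derivative $\beta x$ at $f_\beta$. Let $f$ be the density of $F$ and $F^s$ its singular part. Since $F$ and $\Fb$ have the same energy,
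\begin{equation}\label{rel}
H(F)=\int\Psi_{\beta_0}(f)\sqrt x\,\dd x+\beta_0\int x\,\dd F^s .
\end{equation}
For the same reason, for every density $f$ and every $\beta>0$,
\begin{equation}\label{rel2}
H(f)=\int\big(\Psi_\beta(f)-\Psi_\beta(f_{\beta_0})\big)\sqrt x\,\dd x\le\int\Psi_\beta(f)\sqrt x\,\dd x .
\end{equation}

\begin{lemma}\label{LH}
Let $H(F)\le h\le1$ and $0<\ep\le1$. Then:

{\rm(a)} $\int x\,\dd|F-\Fb|\le C\sqrt h$, and $\dd F\le Cx^{-1/2}e^{-cx}\dd x+\dd\mu$ for a measure $\mu\ge0$ with $\int x\,\dd\mu\le Ch$;

{\rm(b)} $|M_\ep(F)-\nb|+|F([0,\ep])-\nb|\le C(h/\ep+\sqrt\ep)$;

{\rm(c)} $\|F-\Fb\|_1\le2(\nb-F(\{0\}))_++Ch^{1/3}$.
\end{lemma}

\begin{proof}
Let $\bar f=f_{\beta_0/2}$, $\tilde f=f\wedge\bar f$ and $\dd\mu=(f-\bar f)_+\sqrt x\,\dd x+\dd F^s$. Convexity gives $\Psi_{\beta_0}(f)\ge\frac12\beta_0x(f-\bar f)_+$, so $\int x\,\dd\mu\le Ch$ by \eqref{rel}. Moreover
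\[
\Psi_{\beta_0}(f)\ge\Psi_{\beta_0}(\tilde f)\ge\frac{(\tilde f-f_{\beta_0})^2}{2\bar f(1+\bar f)} .
\]
By the Cauchy-Schwarz inequality, every weight $\psi\ge0$ with $\psi(0)=0$ therefore satisfies
\[
\int\psi\,\dd|F-\Fb|\le\Big(2h\int\psi^2\bar f(1+\bar f)\sqrt x\,\dd x\Big)^{1/2}+\int\psi\,\dd\mu .
\]
The choice $\psi=x$ completes (a). The choice $\psi=\min\{1,x/\ep\}$ gives
\begin{equation}\label{mineps}
\int\min\{1,x/\ep\}\,\dd|F-\Fb|\le C(h^{1/2}\ep^{-1/4}+h/\ep)\le C(h/\ep+\sqrt\ep).
\end{equation}
Both $1-\vp_\ep$ and $1-\one_{[0,\ep]}$ are at most $2\min\{1,x/\ep\}$. The two masses are equal, and $\Fb((0,\ep])\le C\sqrt\ep$. This proves (b). For (c), the total variation of $F-\Fb$ is
\[
2(\Fb-F)^+(\R_{\ge0})\le2(\nb-F(\{0\}))_++2\Fb((0,\ep])+2|F-\Fb|((\ep,\infty)).
\]
Now use \eqref{mineps} with $\ep=h^{2/3}$, together with (a).
\end{proof}

For $0\le x<y\le z$, formulas \eqref{W} and \eqref{W0} read
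\begin{equation}\label{avg}
W(x,y,z)=\frac{\langle\Phi(\sqrt2s,\sqrt2Y)\rangle}{\sqrt{yz}},\qquad W(y,x,z)=\frac{\langle\Phi(\sqrt2s,\sqrt2Y^\sharp)\rangle}{\sqrt{yz}}\quad\mbox{if }y<z;
\end{equation}
see the proof of \cite[Lemma 3.5]{CL26}. Here $\langle\cdot\rangle$ is the mean over $|s-\sqrt y|\le\sqrt x$ and $\theta\in[0,2\pi]$, we have $0\le u\le x$, and
\[
Y^\sharp=|\sqrt{z-y+x-u}+e^{{\rm i}\theta}\sqrt{x-u}|\le Y .
\]
If $y\ge2x$, then $s\ge\frac14\sqrt y$ and $Y\ge\sqrt z-\sqrt x\ge\frac14\sqrt z$. Hence
\begin{equation}\label{Wlow}
W(x,y,z)\ge c\,\frac{\min\{1,z\}^\eta}{\sqrt{yz}}\qquad(0\le2x\le y\le z,\ y>0),
\end{equation}
and $W_K=W$ at these points when $Ky\ge1$.

\begin{proposition}\label{EEP}
Let $m>0$. There are $h_0=h_0(N,E)>0$ and $\delta_0=\delta_0(N,E,m)>0$ with the following property. Suppose that
\[
H(f)\le h_0,\qquad K^{-1}\le\delta\le\delta_0,\qquad\int_0^\delta f\sqrt x\,\dd x\ge m .
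\]
Then:

{\rm(i)} $H(f)^q\le C(D_K(f)+\delta^{3/2})$ with $q=3/2$;

{\rm(ii)} if $1/3<\eta<1$, then $H(f)^q\le C(D_K(f)+\delta^{1/2})$ with $q=\frac34(1+\eta)$.

\noindent Here $C$ depends also on $m$ and on an upper bound for the moment of $f$ of order $3q/(2q-2)$.
\end{proposition}

\begin{proof}
Put $\cD=D_K(f)+\delta^{3/2}$ and $\cD_1=D_K(f)+\delta^{1/2}$. Since $H(f)\le h_0$, we may assume that $\cD$ in case (i), and $\cD_1$ in case (ii), is below any fixed small constant.

\medskip
\noindent{\bf Step 1. Reduction to Cauchy's equation.}
The set $Z=\{0<x\le\delta:f(x)\ge1/x\}$ carries mass at least $m-2\sqrt\delta\ge m/2$. Restrict the integral $D_K(f)$ to $x\in Z$, $y=x+a$, $z=x+b$ with $a,b\ge\delta$. Use \eqref{Wlow} and the inequality $(A-B)\log(A/B)\ge4(\sqrt A-\sqrt B)^2$. We find a point $x_0\in Z$ such that
\begin{equation}\label{diss}
\iint_{a,b\ge\delta}\min\{1,b\}^\eta\,w(a)w(b)w(a+b)\,\widetilde\cE(a,b)^2\,\dd a\dd b\le CD_K(f),
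\end{equation}
where
\[
w(a)=1+f(x_0+a),\qquad u(a)=\sqrt{g(x_0+a)},\qquad\widetilde\cE=u(a)u(b)-\sqrt{g(x_0)}\,u(a+b).
\]
Let $v=1-u$ and $\cE(a,b)=u(a)u(b)-u(a+b)$. Since $1-g(x_0)\le x_0\le\delta$,
\begin{equation}\label{elem}
|\cE-\widetilde\cE|\le\delta\,u(a+b),\qquad\frac1{2v}\le w\le\frac1v,\qquad u^2\le w-1 .
\end{equation}
The mass bound gives
\begin{equation}\label{massw}
\int_\delta^\infty(w-1)\,\dd a\le N\delta^{-1/2},\qquad\int_0^\infty\min\{a,1\}(w-1)\,\dd a\le N .
\end{equation}

\noindent{\bf Step 2. Approximation by an exponential.}
Fix $0\le\psi\in C_c^1((1,2))$ with $\int\psi=1$, and set
\[
I(a)=\int\psi(b)u(a+b)\,\dd b,\qquad I'(a)=-\int\psi'(b)u(a+b)\,\dd b,\qquad\gamma=-\frac{I'(0)}{I(0)} .
\]
By Lemma \ref{LH}(a), $\int_1^2|u(b)-e^{-\beta_0b/2}|\,\dd b\le C(h_0^{1/4}+\delta)$. We fix $h_0$ and $\delta_0$ so small that $I(0)\ge c$ and $\beta_0/4\le\gamma\le\beta_0$.

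Let $\cE_1(a)=\|\cE(a,\cdot)\|_{L^2(1,2)}\le1$. By \eqref{diss}--\eqref{massw}, $\int_\delta^\infty w\,\cE_1^2\,\dd a\le C\cD$. Integrating $\cE(a,\cdot)$ against $\psi$ and $\psi'$ gives
\[
|u(a)I(0)-I(a)|+|u(a)I'(0)-I'(a)|\le C\cE_1(a).
\]
It follows that $|I'+\gamma I|\le C\cE_1$. Solving this differential inequality, we see that $d(a)=e^{-\gamma a}-u(a)$ satisfies, for $a\ge\delta$,
\[
|d(a)|\le C\big(\cE_1(a)+\delta e^{-\gamma a}+J(a)\big),\qquad J(a)=\int_\delta^ae^{-\gamma(a-\tau)}\cE_1(\tau)\,\dd\tau .
\]
The inequalities of Young and Cauchy-Schwarz give $\int J^2\le C\cD$ and $J(a)^2\le C\min\{a,1\}\cD$. Define $X(\lambda)=\int_\delta^\lambda w\,d^2\,\dd a$, with $X(\lambda)=0$ for $\lambda\le\delta$. By \eqref{massw} we conclude that
\begin{equation}\label{Xinf}
X(\infty)\le C\cD .
\end{equation}

\noindent{\bf Step 3. Small scales, in case (ii).}
We claim that there are $c_1,C_1>0$ such that, if $\delta\le\lambda\le1/3$ and $X(3\lambda)\le c_1\lambda^2$, then
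\begin{equation}\label{camp}
X(\lambda')\le C_1(\lambda'/\lambda)^2X(3\lambda)+C_1\lambda^{1-\eta}\cD_1\qquad\forall\,\lambda'\le\lambda .
\end{equation}
Put $\psi_\lambda=\lambda^{-1}\psi(\cdot/\lambda)$, $G(v)=\lambda v/(\lambda+v)$ and
\[
Q(a,b)=\frac{\lambda^2}{(\lambda+v(b))(\lambda+v(a+b))}\le\min\Big\{1,\frac\lambda2\sqrt{w(b)w(a+b)}\Big\}.
\]
Then $G(v(a+b))-G(v(b))=Q(a,b)\big(v(a)u(b)+\cE(a,b)\big)$. So for $\delta\le a\le\lambda$,
\begin{equation}\label{ident}
\int\big(\psi_\lambda(b-a)-\psi_\lambda(b)\big)G(v(b))\,\dd b=v(a)\Omega(a)+\int\psi_\lambda Q\cE\,\dd b,\qquad\Omega=\int\psi_\lambda Qu\,\dd b .
\end{equation}
The same identity holds for $v_0(a)=1-e^{-\gamma a}$, with $\cE=0$ and a function $\Omega_0\ge c$. Note that $v-v_0=d$, and $ca\le v_0(a)\le Ca$ on $[0,1]$. Set
\[
\tau=\frac1\lambda\int_\lambda^{3\lambda}\min\{1,|d(b)|/\lambda\}\,\dd b .
\]
On $[\lambda,3\lambda]$ we have $w\,d^2\ge d^2/(2|d|+C\lambda)\ge c\lambda\min\{1,d^2/\lambda^2\}$. Hence
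\[
\tau^2\le CX(3\lambda)/\lambda^2\le Cc_1 .
\]
Since $|G(v)-G(v_0)|\le\min\{\lambda,|d|\}$, the left sides of \eqref{ident} for $v$ and $v_0$ differ by at most $Ca\tau$. Each of the three factors of $Qu$ lies in $[0,1]$. It changes by at most $\min\{1,|d|/\lambda\}$, taken at $b$ or $a+b$, when $v$ is replaced by $v_0$. Thus $|\Omega-\Omega_0|\le C\tau$, and $\Omega\ge c$ if $c_1$ is small. Subtracting the two identities and using \eqref{elem}, we get
\[
d(a)^2\le Ca^2\tau^2+C\delta^2+C\lambda\int_\lambda^{2\lambda}w(b)w(a+b)\widetilde\cE(a,b)^2\,\dd b .
\]
Considering separately $v\ge v_0/2$ and $v<v_0/2$ shows that $w\,a^2\le Ca+Cw\,d^2$. Multiply the last display by $w(a)$ and integrate over $[\delta,\lambda']$. By \eqref{diss} and \eqref{massw},
\[
X(\lambda')\le C\tau^2\big(\lambda'^2+X(\lambda')\big)+C\delta^{3/2}+C\lambda^{1-\eta}D_K(f).
\]
For small $c_1$ the term $X(\lambda')$ on the right is absorbed. As $\delta^{3/2}\le\lambda^{1-\eta}\delta^{1/2}$, this proves \eqref{camp}.

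We now iterate, in the manner of Campanato. Fix $\vartheta\le1/3$ with $18C_1\vartheta\le1$. Fix a constant $A\ge\max\{2C_1/\vartheta,c_1\}$ with $X(1)\le A\cD_1$, and let
\[
\lambda_*=(9A\cD_1/c_1)^{1/(1+\eta)} .
\]
We may assume $\lambda_*\le1$, and then $\lambda_*\ge9\sqrt\delta$. Suppose that $\vartheta^j\ge\lambda_*$ and $X(\vartheta^j)\le A\vartheta^{j(1-\eta)}\cD_1$. Then \eqref{camp} applies with $3\lambda=\vartheta^j$ and $\lambda'=\vartheta^{j+1}$, and it gives
\[
X(\vartheta^{j+1})\le(9C_1\vartheta^2A+C_1)\vartheta^{j(1-\eta)}\cD_1\le A\vartheta^{(j+1)(1-\eta)}\cD_1 .
\]
By induction and the monotonicity of $X$, and because $\eta>1/3$,
\begin{equation}\label{Xsmall}
X(\lambda)\le C(\lambda\vee\lambda_*)^{1-\eta}\lambda_*^{1+\eta}\le C\big(\lambda_*^2+\lambda^{2/3}\lambda_*^{4/3}\big),\qquad0<\lambda\le1 .
\end{equation}

\noindent{\bf Step 4. Return to the entropy.}
Take $\beta=2\gamma$ and $\Xi(x)=(1+f)(\sqrt g-\sqrt{g_\beta})^2$. Since $x_0\le\delta$, \eqref{massw} gives
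\[
\widetilde X(\lambda):=\int_{2\delta}^\lambda\Xi\,\dd x\le2X(\lambda)+C\delta^{3/2},\qquad2\delta\le\lambda\le\infty .
\]
From \eqref{Psi}, using $g\le1$ for the first bound and $\log\xi\le\xi-1$ for the second,
\[
\Psi_\beta(f)\le\beta xf+\log\frac{1-g}{1-g_\beta},\qquad\Psi_\beta(f)\le(1+f)\frac{(g-g_\beta)^2}{g_\beta(1-g_\beta)} .
\]
The first bound gives $\int_0^r\Psi_\beta(f)\sqrt x\,\dd x\le Cr$ for $r\le1$. The second gives $\Psi_\beta(f)\le C\Xi/x$ for $x\le1$. For $x\ge1$ we have $\Psi_\beta(f)\le Cx\Xi$, by the first bound where $g>4g_\beta$ and by the second elsewhere. Hence \eqref{rel2} yields, for $2\delta\le r\le1$,
\[
H(f)\le Cr+C\sum_{j\ge0,\ 2^{-j}\ge r}2^{j/2}\widetilde X(2^{-j})+C\int_1^\infty x^{3/2}\Xi\,\dd x .
\]
Since $\Xi\le f+(1+f)g_\beta$, H\"older's inequality, the moment bound and \eqref{Xinf} bound the last integral by $C\cD^{1/q}$.

In case (i) take $r=2\cD^{2/3}$. By \eqref{Xinf} the sum is at most $Cr^{-1/2}\cD\le C\cD^{2/3}$. In case (ii) take $r=\lambda_*^{4/3}\ge2\delta$. By \eqref{Xsmall} and $\delta^{3/2}\le\lambda_*^2$, the sum is at most $C\lambda_*^{4/3}\le C\cD_1^{1/q}$. This proves both inequalities.
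\end{proof}

By Proposition \ref{approx}(c) there is $t_*\ge1$, depending only on $N,E,b_0,\eta$, such that $H(f^K(t))\le h_0$ for all $K$ and $t\ge t_*$.

\begin{lemma}\label{Llim}
Let $F_t$ be given by Proposition \ref{approx}, and let $m>0$. The constants below depend also on $m$.

{\rm(a)} If $t_*\le s<t$, $0<\delta\le\delta_0$ and $A=\{\tau\in(s,t):F_\tau([0,\delta))>m\}$, then
\[
\cH(s)-\cH(t)\ge\int_A\big(c\,\cH(\tau)^{3/2}-\delta^{3/2}\big)\,\dd\tau .
\]

{\rm(b)} If $F_\tau(\{0\})>m$ for all $\tau\ge t_1\ge t_*$, then $\cH(t)\le C(t-t_1)^{-2}$ for $t>t_1$. If moreover $1/3<\eta<1$, then $\cH(t)\le C(t-t_1)^{-4/(3\eta-1)}$.
\end{lemma}

\begin{proof}
The set $[0,\delta)$ is open in $\R_{\ge0}$. So for each $\tau\in A$, Proposition \ref{EEP} applies to $f^K(\tau)$ when $K$ is large. Proposition \ref{approx}(a) and Fatou's lemma now give (a).

In (b) we may let $\delta\to0$. With either value of $q$ in Proposition \ref{EEP}, we obtain $\cH(s)-\cH(t)\ge c\int_s^t\cH^q\,\dd\tau$ for $t_1\le s<t$. As long as $\cH>0$, the non-decreasing function $\cH^{1-q}$ therefore has derivative at least $c(q-1)$ almost everywhere. Hence $\cH(t)\le C(t-t_1)^{-1/(q-1)}$.
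\end{proof}

\section{Estimates Near Zero Energy}

Let $\vp\ge0$ be a convex function in $C_b^{1,1}$; it is then non-increasing. Put $\chi_{y,z}=2$ for $y<z$, $\chi_{y,y}=1$, and
\[
V(x,y,z)=W(x,y,z)-W(y,x,z)\ge0\qquad(0\le x<y<z).
\]
The decomposition of Cai and Lu \cite[Lemma 3.1]{CL26}, written over ordered triples, is
\begin{equation}\label{dec}
\int\cK[\vp]\,\dd^3F=\int_{0\le x\le y\le z,\ y>0}(\cK_1+\cK_2+\cK_3)\,\dd^3F,
\end{equation}
where
\begin{align*}
\cK_1&=\one_{\{x<y\}}\,\chi_{y,z}\,W(x,y,z)\big[\vp(z+y-x)+\vp(z-y+x)-2\vp(z)\big],\\
\cK_2&=2\cdot\one_{\{x<y<z\}}\,V(x,y,z)\big[\vp(x)-\vp(y)+\vp(z)-\vp(z-y+x)\big],\\
\cK_3&=\one_{\{y<z<x+y\}}\,\chi_{x,y}\,W(z,x,y)\big[\vp(z)+\vp(x+y-z)-\vp(x)-\vp(y)\big].
\end{align*}
All three terms are non-negative. For the quadratic part,
\begin{equation}\label{Jdec}
\int\cJ[\vp]\,\dd^2F=\int\cJ^+[\vp]\,\dd^2F-\int\vp(y)\Lambda(y,z)\,\dd^2F,
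\end{equation}
where
\[
\cJ^+[\vp]=\frac12\int_0^{y+z}W\,\big(\vp(x)+\vp(x_*)\big)\sqrt x\,\dd x,\qquad\Lambda(y,z)=\int_0^{y+z}W\sqrt x\,\dd x\le\sqrt y+\sqrt z .
\]

The first lemma is a quantitative version of the argument of Luo and Liu \cite{LL}. The exponential test function and the logarithmic bound on each energy shell are their ideas. The final choice of the time window follows \cite{CL26}.

\begin{lemma}\label{Lcond}
Let $0\le\eta<1$. There is $h_1>0$ such that, if $F_\tau$ is a solution with $H(F_\tau)\le h\le h_1$ on $[t-2,t]$, then
\[
F_t(\{0\})\ge\nb-Ch^{\frac{1-\eta}{4-\eta}}\log(1/h).
\]
\end{lemma}

\begin{proof}
Let $0<r\le1/2$, $\vp(x)=e^{-x/r}$ and $m_r(\tau)=\int\vp\,\dd F_\tau$. Since $\vp$ decreases, $\int\vp(y)\sqrt y\,\dd^2F\le\int\vp(y)\sqrt z\,\dd^2F$. The loss term in \eqref{Jdec} is therefore at most $Cm_r$. For small $h_1$, Lemma \ref{LH}(a) gives $F_\tau([1,2])\ge c$, so by \eqref{Wlow} the gain term is at least $cr^{3/2}$. Thus
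\begin{equation}\label{mr}
m_r'\ge-Cm_r+cr^{3/2}+\int\cK_1\,\dd^3F_\tau\qquad\mbox{on }[t-2,t].
\end{equation}
In particular $cr^{3/2}\le m_r\le N$ on $[t-1,t]$.

Let $\rho$ be small and $r=\rho/(8\log(1/\rho))$. If $x\le\rho/2$, $\rho\le y\le z\le2\rho$ and $z-y\le r$, then
\[
\cK_1=\chi_{y,z}W(x,y,z)\,e^{-(z-y+x)/r}\big(1-e^{-(y-x)/r}\big)^2\ge c\rho^{\eta-1}\vp(x).
\]
On $[t-1,t]$ we have $\int_{x>\rho/2}\vp\,\dd F_\tau\le N\rho^4\le m_r/2$. Divide $[\rho,2\rho]$ into at most $C\log(1/\rho)$ intervals of length at most $r$, and apply the Cauchy-Schwarz inequality to their masses. Then \eqref{mr} gives
\[
(\log m_r)'\ge-C+\frac{c\rho^{\eta-1}}{\log(1/\rho)}F_\tau([\rho,2\rho])^2,
\]
and hence
\[
\int_{t-1}^tF_\tau([\rho,2\rho])^2\,\dd\tau\le C\rho^{1-\eta}\log^2(1/\rho).
\]
Summing over dyadic shells, we obtain for small $\ep$ and $0<\vartheta\le1$
\[
\frac1\vartheta\int_{t-\vartheta}^tF_\tau((0,\ep])\,\dd\tau\le C\vartheta^{-1/2}\ep^{(1-\eta)/2}\log(1/\ep).
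\]
Integrating $m_r'\ge-Cm_r$ and letting $r\to0$ gives $F_t(\{0\})\ge F_\tau(\{0\})-C\vartheta$ for $\tau\in[t-\vartheta,t]$. Average over $\tau$ and use Lemma \ref{LH}(b):
\[
F_t(\{0\})\ge\nb-C\big(\vartheta+h/\ep+\sqrt\ep+\vartheta^{-1/2}\ep^{(1-\eta)/2}\log(1/\ep)\big).
\]
Now take $\ep=h^{3/(4-\eta)}$ and $\vartheta=\ep^{(1-\eta)/3}$.
\end{proof}

For the rest of this section Assumption \ref{A2} also holds. For $0<y\le z$ define
\[
k(y,z)=\frac{\sqrt y}z\min\{1,z\}^{\sigma-1/2},\qquad V_0(y,z)=\begin{cases}V(0,y,z),&y<z,\\ W(0,y,y),&y=z.\end{cases}
\]
Note that $k\le\sqrt{y/z}\le1$, and that $k\le y^{\sigma-1}$ for $y\le1$. We also define
\[
P_\ep(F)=\int_{0<y\le\ep,\ y\le z}\chi_{y,z}V_0\,\dd^2F,\qquad L(F)=\int\Lambda(0,z)\,\dd F(z),
\]
and we put $P=P_\infty$ and $R=P-L$.

\begin{lemma}\label{Lker}
{\rm(a)} $V_0\le Ck$. For $\vp=\vp_r$ with any $r>0$, we have $\cJ^+[\vp_r]\le Cr$ and
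\[
V+\cK_1+\cK_2+\cK_3\le Ck(y,z),\qquad\cK_3\le C\sqrt{(x+y-z)_+/x}\;\vp_r((x+y-z)_+).
\]

{\rm(b)} For $0\le x<y<z$ with $x\le1$,
\[
-\frac{C\sqrt x}{\sqrt{yz}}\le V(x,y,z)-V_0(y,z)\le\frac{Cx^{(1+\alpha)/2}}{\sqrt{yz}},\qquad W(x,y,y)\ge V_0(y,y)-\frac{C\sqrt x}y .
\]

{\rm(c)} For $y\le1$,
\[
-C(1+\sqrt z)\,y^{(1+\alpha)/2}\le\Lambda(y,z)-\Lambda(0,z)\le C(1+\sqrt z)\sqrt y .
\]

{\rm(d)} If $H(F)$ and $\ep$ are small enough, then
\[
\int_{(0,\ep]}\sqrt y\,\dd F(y)+\int_{0<y\le\ep,\ y\le z}k\,\dd^2F\le CP_\ep(F).
\]
\end{lemma}

\begin{proof}
(a) At arguments of size at most $C\sqrt z$, we have $\Phi\le C\min\{1,z\}^\sigma$ and $|\nabla\Phi|\le C\min\{1,z\}^{\sigma-1/2}$. The first bound gives $W\sqrt x\le C$ for $0<x<y+z$, whence $\cJ^+[\vp_r]\le Cr$. It also gives $V_0(y,y)\le Ck(y,y)$. In \eqref{avg},
\[
0\le Y-Y^\sharp\le\sqrt{z-u}-\sqrt{z-y+x-u}\le\frac{y-x}{\sqrt{z-x}}\le\frac y{\sqrt z}.
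\]
So $V\le Ck$. The bracket in $\cK_2$ is at most $\vp(x)-\vp(y)\le1$, and therefore $\cK_2\le Ck$.

The bracket in $\cK_1$ is at most $\vp(z-y+x)-\vp(z)$. This is at most $2y/z$: the bound is trivial for $y\ge z/2$, and follows from $|\vp_r'(\xi)|\le1/(2\xi)$ otherwise. Together with $W(x,y,z)\le C\min\{1,z\}^\sigma/\sqrt{yz}$, it gives $\cK_1\le Ck$.

On the support of $\cK_3$ we have $y>z/2$ and $0<x+y-z<x$. There \eqref{W} gives
\begin{equation}\label{W3}
W(z,x,y)\le C\sqrt{(x+y-z)/x}\;k(y,z)\le C,
\end{equation}
and the bracket is at most $\vp(x+y-z)$.

(b) In \eqref{avg} we have $|s-\sqrt y|\le\sqrt x$, $|Y-\sqrt z|\le2\sqrt x$ and $|Y^\sharp-\sqrt{z-y}|\le2\sqrt x$. The lower bounds follow because $\Phi$ is Lipschitz.

For the upper bound, expand the two averages to first order, at $(\sqrt{2y},\sqrt{2z})$ and at $(\sqrt{2y},\sqrt{2(z-y)})$ respectively. The remainders are $O(x^{(1+\alpha)/2})$. The terms linear in $s-\sqrt y$ have mean zero. Next,
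\[
\langle Y\rangle\le\langle Y^2\rangle^{1/2}\le\sqrt{z+x}\le\sqrt z+\frac x{2\sqrt z},\qquad0\le\partial_\rho\Phi(\sqrt{2y},\sqrt{2z})\le C\sqrt z,
\]
so the term linear in $Y-\sqrt z$ has mean at most $Cx$. Finally $\langle Y^\sharp\rangle\ge\sqrt{z-y}$ by Jensen's inequality in $\theta$. Since $\partial_\rho\Phi\ge0$, the term linear in $Y^\sharp-\sqrt{z-y}$ has non-negative mean.

(c) The function $\Lambda$ is the classical collision frequency. For a unit vector ${\bf e}$,
\[
\Lambda(y,z)=\frac1{4\pi}\int_{{\mathbb S}^2}\nu\big(|\sqrt{2z}\,{\bf e}+\sqrt{2y}\,\omega|\big)\,\dd\omega,\qquad\nu(\xi)=\sqrt2\,\xi\int_0^1\tau\,\Phi(\xi\tau,\xi\sqrt{1-\tau^2})\,\dd\tau .
\]
To see this for $y,z>0$, where both sides are continuous, integrate a function of $(y,z)$ against $B\,\dd{\bf v}\dd{\bf v}_*\dd\omega$ and exchange primed and unprimed velocities. For $yz=0$ it follows from \eqref{W0}.

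We have $0\le\nu'(\xi)\le C(1+\xi)$, and $|\nu'(\xi)-\nu'(\xi_0)|\le C(1+\xi_0)|\xi-\xi_0|^\alpha$ when $|\xi-\xi_0|\le2$. The argument of $\nu$ lies within $\sqrt{2y}$ of $\xi_0=\sqrt{2z}$, and its mean is at least $\xi_0$ by Jensen's inequality. Expansion at $\xi_0$ proves (c).

(d) Since $\Phi(0,0)=0<\Phi(0,1)$, the derivative $\partial_\rho\Phi(0,\cdot)$ is positive at some point of $(0,1)$. By continuity and \eqref{W0}, there are $0<y_0<z_1<z_2$ such that $V_0(y,z)\ge c\sqrt y$ for $y\le y_0$ and $z\in[z_1,z_2]$. By Lemma \ref{LH}(a), $F([z_1,z_2])\ge c$ when $H(F)$ is small. This bounds the first integral.

It also bounds the second integral if $\sigma=3/2$, and its part over $z>1/2$ in general, since $k\le C\sqrt y$ in these cases. If $\sigma<3/2$ and $z\le1/2$, the lower bound in Assumption \ref{A2} gives
\[
V_0\ge c\,\frac{z^\sigma-(z-y)^\sigma}{\sqrt{yz}}\ge c\,k(y,z).\qedhere
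\]
\end{proof}

The next lemma is obtained from the limiting argument of \cite{Cai,CL26} by keeping all the terms.

\begin{lemma}\label{Latom}
Every solution satisfies $F_t(\{0\})=F_0(\{0\})\exp\int_0^tR(F_\tau)\,\dd\tau$, and $|R|\le C$.
\end{lemma}

\begin{proof}
The bound on $R$ follows from $V_0\le C$ and $\Lambda(0,z)\le\sqrt z$. Use $\vp_r$ in the time-integrated equation and let $r\to0$. By Lemma \ref{Lker}(a), dominated convergence applies. The quadratic term tends to $-F_\tau(\{0\})L(F_\tau)$. The sum $\cK_1+\cK_2+\cK_3$ tends to $0$ for $x>0$, and to $\chi_{y,z}V_0(y,z)$ for $x=0$. Hence $F_t(\{0\})=F_0(\{0\})+\int_0^tF_\tau(\{0\})R(F_\tau)\,\dd\tau$.
\end{proof}

We now compare $R$ with the growth rate of $M_r$. Write
\[
\cQ_r(F)=\int\cJ[\vp_r]\,\dd^2F+\int\cK[\vp_r]\,\dd^3F .
\]

\begin{lemma}\label{Lcomp}
There is $h_2>0$ such that the following holds. If $H(F)\le h\le h_2$, $\ep=h^{2/3}$ and $\ell=\log(1/\ep)$, then $M_\ep\ge\nb/2$ and
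\begin{align}
\cQ_\ep&\le\big(R-\tfrac12P_\ep\big)M_\ep+C\ep\ell,\label{C1}\\
\cQ_r&\le RM_r+C(P_\ep+\ep\ell)\qquad\forall\,0<r\le\ep .\label{C2}
\end{align}
If $\sigma>1$, then for every $F$ and every $0<r\le1$,
\begin{equation}\label{C3}
\cQ_r\ge RM_r-Cr^{(\sigma-1)/4}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $M_\ep$ follows from Lemma \ref{LH}(b). Since $h=\ep^{3/2}$, Lemma \ref{LH}(a) gives
\begin{equation}\label{Fb}
\int_{[0,2\ep]}x\,\dd F\le C\ep^{3/2},\qquad\int_{(\ep,\infty)}\frac{\dd F}{\sqrt x}\le C\ell,\qquad F([y,y+\ep])\le\frac{C\ep}{\sqrt y}\quad(y\ge\ep).
\end{equation}
Consequently
\begin{equation}\label{diag}
\int_{\ep<y\le z\le y+\ep}\dd^2F\le C\ep\ell .
\end{equation}
Let $\vp=\vp_r$ with $r\le\ep$.

\medskip
\noindent{\bf Step 1. The quadratic term.}
By \eqref{Jdec} and Lemma \ref{Lker}(a),(c),(d),
\[
\int\cJ[\vp]\,\dd^2F\le C\ep-LM_r+C\ep^{\alpha/2}P_\ep .
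\]

\noindent{\bf Step 2. The part $y>\ep$ of \eqref{dec}.}
Here $\vp(y)=\vp(z)=0$. The bounded function $\cK_1$ vanishes unless $z\le y+\ep$, and so does $\cK_3$ when $x\le\ep$. By \eqref{diag} these terms contribute at most $C\ep\ell$.

When $x>\ep$, we have $\cK_3\le C\sqrt{\ep/x}$, and $\cK_3$ vanishes unless $z\in[x+y-\ep,x+y]$. By \eqref{Fb} this interval has measure at most $C\sqrt\ep$, and the contribution is again at most $C\ep\ell$.

Finally $\cK_2\le2V\vp(x)$. By Lemma \ref{Lker}(b),(d) and \eqref{Fb}, its contribution is at most
\[
(P-P_\ep)M_r+C\ell^2\int_{(0,\ep]}x^{(1+\alpha)/2}\,\dd F\le(P-P_\ep)M_r+C\ep^{\alpha/2}\ell^2P_\ep .
\]

\noindent{\bf Step 3. The part $y\le\ep$ of \eqref{dec}.}
By Lemma \ref{Lker}(a),(d), this part is at most $CP_\ep$. Together with Steps 1 and 2, this proves \eqref{C2}.

For $r=\ep$ there is a better bound. Suppose first that $z\le2\ep$. Since $\vp''\le2\ep^{-2}$, the three brackets are at most $2\ep^{-2}$ times $(y-x)^2$, $(y-x)(z-y)$ and $(z-x)(z-y)$ respectively. We also have $W(x,y,z)\le C\sqrt{z/y}$, $V\le C$ and \eqref{W3}, and $z-y<y$ on the support of $\cK_3$. Therefore $\cK_1+\cK_2+\cK_3\le Cyz/\ep^2$. By \eqref{Fb} this contributes at most $C\ep$.

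If $z>2\ep$, then $\cK_1=\cK_3=0$ and
\[
\cK_2\le C\sqrt{y/z}\,\big(\vp(x)-\vp(y)\big)\le Cy/\sqrt{\ep z}.
\]
By \eqref{Fb} this contributes at most $C\ep\ell$. Altogether,
\[
\cQ_\ep\le(R-P_\ep)M_\ep+C\ep\ell+C\ep^{\alpha/2}\ell^2P_\ep .
\]
For small $h_2$ the last term is at most $\frac12P_\ep M_\ep$, which gives \eqref{C1}.

\medskip
\noindent{\bf Step 4. The lower bound.}
Let $0<r\le1$, $\vp=\vp_r$ and $\rho=r^{1/4}$. In \eqref{dec} keep only $\cK_1+\cK_2$ on the set $\{x<r,\ y>\rho\}$. For $y<z$ this sum is at least $2V\vp(x)$, because $W(x,y,z)\ge V$. For $y=z$ it equals $W(x,y,y)\vp(x)$. By Lemma \ref{Lker}(b),
\[
\int\cK[\vp]\,\dd^3F\ge(P-P_\rho)M_r-C\sqrt r/\rho .
\]
Lemma \ref{Lker}(a) gives $P_\rho\le C\rho^{\sigma-1}$. Lemma \ref{Lker}(c) gives $\int\cJ[\vp]\,\dd^2F\ge-LM_r-C\sqrt r$. These three bounds prove \eqref{C3}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $n(t)=F_t(\{0\})$.

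\medskip
\noindent{\bf Part (I).}
By \eqref{Hbar} and Lemma \ref{Lcond}, there is $t_1\ge t_*$, depending only on $N,E,b_0,\eta$, such that $n(t)>\nb/2$ for $t\ge t_1$. Given $p<p_\eta$, choose $\eta'\in(\max\{\eta,1/3\},1)$ with $p'=4/(3\eta'-1)>p$. Assumption \ref{A1} also holds with $\eta'$ in place of $\eta$. So Lemma \ref{Llim}(b) and the boundedness of $\cH$ give
\[
H(F_t)\le\cH(t)\le C(1+t)^{-p'}\qquad\forall\,t\ge0 .
\]
Insert this bound in Lemma \ref{Lcond}, with the original $\eta$, and then apply Lemma \ref{LH}(c). Since $\frac{1-\eta}{4-\eta}<\frac13$, we obtain for large $t$
\[
\|F_t-\Fb\|_1\le Ct^{-\frac{1-\eta}{4-\eta}p'}\log t\le Ct^{-\frac{1-\eta}{4-\eta}p}.
\]
For bounded $t$, use $\|F_t-\Fb\|_1\le2(N+E)$.

\medskip
\noindent{\bf Part (II).}
If $n(0)=0$, then $n\equiv0$ by Lemma \ref{Latom}, and $\|F_t-\Fb\|_1\ge\nb$ for all $t$.

Suppose $n(0)>0$. By Lemma \ref{Latom}, $n$ is positive and locally Lipschitz, and $(\log n)'=R(F_t)$ almost everywhere. If $\cH$ vanishes at some finite time, then $F_t=\Fb$ from that time on, by \eqref{rel} and conservation of mass, and all the assertions follow. So we assume $\cH>0$. For $j\ge j_0$, with $j_0$ large, put
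\[
h_j=2^{-j},\qquad\ep_j=h_j^{2/3},\qquad e_j=\ep_j\log(1/\ep_j),\qquad t_j=\inf\{t\ge t_*:\cH(t)\le h_j\}.
\]
By \eqref{Hbar}, the $t_j$ are finite, and they increase to infinity. On the interval $I_j=(t_j,t_{j+1})$, which may be empty, we have $h_j/2<\cH\le h_j$. Define
\[
b(t)=P_{\ep_j}(F_t)+e_j\qquad(t\in I_j).
\]

\noindent{\bf Step 1. A dichotomy.}
Take $m=\nb/4$ and $\delta_j=\vartheta h_j$, and let
\[
A_j=\{t\in I_j:F_t([0,\delta_j))>m\}.
\]
If the constant $\vartheta$ is small, the integrand in Lemma \ref{Llim}(a) is at least $ch_j^{3/2}$ on $A_j$. Since $\cH$ decreases by at most $h_j$ within $I_j$,
\begin{equation}\label{Aj}
|A_j|\le Ch_j^{-1/2}.
\end{equation}
For $t\in I_j\setminus A_j$ we have $F_t([\delta_j,\ep_j])\ge M_{\ep_j}(F_t)-m\ge\nb/4$. Lemma \ref{Lker}(d) then gives
\begin{equation}\label{notAj}
P_{\ep_j}(F_t)\ge ch_j^{1/2}.
\end{equation}
Note that $e_j=o(h_j^{1/2})$ as $j\to\infty$.

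\medskip
\noindent{\bf Step 2. The seed survives.}
By \eqref{C1} and \eqref{notAj}, if $j_0$ is large, then almost everywhere on $I_j$
\[
\frac{\dd}{\dd t}\log\frac{n(t)}{M_{\ep_j}(F_t)}\ge\frac12P_{\ep_j}(F_t)-Ce_j\ge\frac14b(t)-Ce_j\one_{A_j}(t).
\]
By Lemma \ref{LH}(b),
\begin{equation}\label{Mclose}
|M_{\ep_j}(F_t)-\nb|\le Ch_j^{1/3}\qquad(t\in I_j).
\end{equation}
Integrate, and use \eqref{Aj} and \eqref{Mclose}. For $t_j\le t\le t_{j+1}$ we get
\[
\log n(t)-\log n(t_j)\ge\frac14\int_{t_j}^tb\,\dd\tau-Cj\,2^{-j/6}.
\]
The error terms are summable in $j$. Since $b\ge0$ and $n\le N$, summation yields
\begin{equation}\label{budget}
\inf_{t\ge0}n(t)>0,\qquad\int_{t_{j_0}}^\infty b(\tau)\,\dd\tau<\infty .
\end{equation}
From here on, constants may depend on $\inf n$. Lemma \ref{Llim}(b) with $m=\frac12\inf n$ gives $H(F_t)\le\cH(t)\le C(1+t)^{-2}$.

\medskip
\noindent{\bf Step 3. The seed absorbs all the excess mass.}
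Let $j_0\le i\le j$ and $t\in I_j$. We have $\ep_j\le\ep_l$ for all $l\le j$, so \eqref{C2} applies with $r=\ep_j$ on each $I_l$ with $i\le l\le j$. By \eqref{budget}, for almost every $\tau\in(t_i,t)$,
\[
\frac{\dd}{\dd\tau}\frac{M_{\ep_j}(F_\tau)}{n(\tau)}=\frac{\cQ_{\ep_j}(F_\tau)-R(F_\tau)M_{\ep_j}(F_\tau)}{n(\tau)}\le Cb(\tau).
\]
Hence
\[
\frac{M_{\ep_j}(F_t)}{n(t)}\le\frac{M_{\ep_j}(F_{t_i})}{n(t_i)}+C\int_{t_i}^\infty b\,\dd\tau .
\]
Fix $i$ and let $t\to\infty$, so that $j\to\infty$. Then $M_{\ep_j}(F_t)\to\nb$ by \eqref{Mclose}, while $M_{\ep_j}(F_{t_i})\to n(t_i)$. Since $n$ is continuous, the omitted times $t_j$ play no role, and
\[
\limsup_{t\to\infty}\frac{\nb}{n(t)}\le1+C\int_{t_i}^\infty b\,\dd\tau .
\]
Letting $i\to\infty$ and using \eqref{budget}, we obtain $\liminf_{t\to\infty}n(t)\ge\nb$. Lemma \ref{LH}(c) now gives $\|F_t-\Fb\|_1\to0$, and in particular $n(t)\to\nb$.

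\medskip
\noindent{\bf Part (III).}
Fix a large $t$ and let $r=2t^{-8/(\sigma-1)}$. By \eqref{C3} and $\inf n>0$, the derivative of $\tau\mapsto M_r(F_\tau)/n(\tau)$ is at least $-Ct^{-2}$ almost everywhere. Therefore
\[
\frac{M_r(F_t)-n(t)}{n(t)}\ge\frac{M_r(F_0)-n(0)}{n(0)}-\frac Ct\ge\frac{F_0((0,r/2])}{4N}-\frac Ct .
\]
On the other hand, $r\le\ep:=t^{-4/3}$ and $H(F_t)\le Ct^{-2}$. So Lemma \ref{LH}(b) gives $M_r(F_t)\le M_\ep(F_t)\le\nb+Ct^{-2/3}$. Combining the two bounds,
\[
\nb-n(t)\ge c\,F_0\big((0,t^{-8/(\sigma-1)}]\big)-Ct^{-2/3}.
\]
This completes the proof. \hfill$\Box$

\end{document}
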